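\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Securing a Share of Joint Research:\\ A Short Proof of Wu's Efficiency Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When do self-interested researchers experiment exactly as a planner would? \citet{wu} showed that the planner's policy is a Markov perfect equilibrium precisely when a breakthrough leaves the losers as well off as the status quo, and that there is then no other such equilibrium. I give a short, self-contained proof. Under Wu's condition, an agent who follows the planner's rule earns at least an equal share of the first-best surplus, whatever the others do. These shares exhaust the surplus, which gives existence and uniqueness together. When the condition fails, an explicit deviation is profitable. The proof needs one integration by parts and no dynamic programming.

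\bigskip
\noindent\textbf{JEL Codes}: C73, D83, O31
\end{abstract}

\newpage

\section{Introduction}

A researcher's effort affects her colleagues in two ways: her failures are informative, and her success ends their search. \citet{wu} found that a single condition on rewards makes equilibrium efficient despite both effects. In an exponential bandit game that ends at the first breakthrough, the first-best policy is a Markov perfect equilibrium if and only if the losers neither gain nor lose relative to the status quo. In that case it is the only Markov perfect equilibrium, symmetric or not. This is Theorem 2 of that paper, and its theorems on sharing contracts are derived from it.

Wu's proof, the only one I know of, goes through each agent's best-response problem. It solves the planner's Hamilton-Jacobi-Bellman (HJB) equation, invokes viscosity solutions for the agent's equation, and compares three threshold beliefs. After six lemmas, it verifies the candidate equilibrium and excludes the others by examining one-sided derivatives of value functions.

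I show that no best-response problem has to be solved. When losing is neutral, each agent is paid exactly the expected surplus that her own effort creates. Suppose she works whenever that surplus is positive. The others can then hurt her only by using up the promising part of the project, and they do so fastest by working at full capacity, as they do in the first-best. She therefore \emph{secures} her first-best payoff against any behavior of the others. It follows that nobody can earn more than this payoff while the others conform, and that nobody accepts less in any equilibrium. These two facts give existence and uniqueness. For the converse, an agent gains by working a little longer if losing hurts, and by quitting a little early if losing helps.

Section \ref{sec:model} describes the game and computes payoffs, Section \ref{sec:coop} solves the planner's problem, and Section \ref{sec:noncoop} proves the theorem. These three sections contain the entire proof and rely on no result from the literature. Sections \ref{sec:contracts} and \ref{sec:ext} recover Wu's results on contracts, hidden effort and unequal resources. Section \ref{sec:conclusion} concludes.

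\subsection{Literature}

Strategic experimentation was introduced by \citet{bh1999}, and the exponential bandit model and the form of its cooperative solution are due to \citet{krc2005}. The game studied here, and the theorems, propositions and corollary below, are from \citet{wu}; the contribution of this paper is the proof. Wu also identified the direction in which an agent wants to deviate when the condition fails, and used the fact that under the condition an idle agent secures the status quo payoff. Lemma \ref{lem:secure} raises that bound to the first-best payoff, and this is what makes the rest of the machinery unnecessary.

Two other ingredients are borrowed. Writing payoffs in terms of cumulative effort and integrating by parts is a familiar device in this literature; see \citet{bh2011}. The principle that all equilibria are efficient when individually secured payoffs add up to the maximal surplus comes from mechanism design. It appears in \citet{csoka2006}, \citet{safronov}, \citet[Section 5.4]{csoka2021} and \citet{clrt}, and now goes by the name \emph{guaranteed utility equilibrium} \citep[see][]{cv2026}. Those papers design transfers in order to obtain this property. I observe that Wu's game already has it.

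\section{Game Structure}
\label{sec:model}

\paragraph{Actions and Rewards}
There are $N$ agents, who discount at rate $r>0$, and a project that is good with probability $p\in[0,1]$. At each time $t\ge 0$, agent $i$ publicly chooses effort $k_i(t)\in[0,1]$ and collects $\pi_s(1-k_i(t))$ from the status quo, where $\pi_s\ge0$. She makes a breakthrough at rate $\lambda k_i(t)$ if the project is good, where $\lambda>0$, and never otherwise. The first breakthrough, at time $\tau$, ends the game. The payoff of agent $i$ is
\begin{equation}\label{eq:realized}
\int_0^\tau re^{-rt}\pi_s(1-k_i(t))\dd t+e^{-r\tau}\cdot
\begin{cases} rR_w+\pi_w & \text{if $i$ wins,}\\ rR_l+\pi_l & \text{if $i$ loses,}\end{cases}
\end{equation}
where the last term is zero if $\tau=\infty$. The total lump sum is $R=R_w+(N-1)R_l>0$, and the total continuation flow is $\Pi=\pi_w+(N-1)\pi_l>N\pi_s$.

Relative to the status quo, a breakthrough is worth
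\[
W=R_w+\frac{\pi_w-\pi_s}{r},\qquad L=R_l+\frac{\pi_l-\pi_s}{r},\qquad S=W+(N-1)L>0
\]
to the winner, to each loser, and to the group. Define
\[
p_{FB}=\frac{\pi_s}{\lambda S}=\frac{\pi_s}{\lambda R+\frac{\lambda}{r}(\Pi-N\pi_s)}.
\]
I assume $N\ge2$ and $0<p_{FB}<1$. These assumptions are implicit in \citet{wu}: the ``only if'' part of the theorem is false without them. Appendix \ref{app:boundary} treats the remaining parameter values.

\paragraph{Beliefs and Strategies}
An \emph{effort path} lists the measurable functions $k_1(t),\dots,k_N(t)$ played as long as there is no breakthrough. Write $K=\sum_i k_i$ and $K_{-i}=K-k_i$. Cumulative effort is
\[
X(t)=\int_0^tK(s)\dd s\le Nt.
\]
The probability that $x$ units of effort produce no breakthrough, and the belief after they fail, are
\[
q(x)=1-p+pe^{-\lambda x}>0,\qquad b(x)=\frac{pe^{-\lambda x}}{q(x)}.
\]
Both are nonincreasing, and $b$ is strictly decreasing if $0<p<1$.

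A Markov strategy $\sigma_i:[0,1]\to[0,1]$ prescribes $k_i(t)=\sigma_i(b(X(t)))$. As in \citet{wu}, it must be left-continuous and piecewise Lipschitz with finitely many pieces, so that a profile and a starting belief determine an effort path. A \emph{Markov perfect equilibrium} (MPE) is a profile at which no agent has a profitable deviation from any starting belief $p$. The proof is the same whether deviations must be Markov or may be arbitrary. The \emph{cutoff strategy} with threshold $c$ exerts effort $1$ at beliefs above $c$ and $0$ at all other beliefs. Let $\sigma^*$ be the cutoff strategy with threshold $p_{FB}$.

\paragraph{Expected Payoffs}
Subtracting $\pi_s$ from \eqref{eq:realized} and dividing by $r$ leaves $-\pi_s\int_0^\tau e^{-rt}k_i\dd t$, plus $e^{-r\tau}W$ for a winner or $e^{-r\tau}L$ for a loser. Let $U_i$ be the expectation of this normalized payoff. The game is still running at time $t$ with probability $q(X(t))$. In that event agent $i$ wins at rate $\lambda b(X)k_i$ and loses at rate $\lambda b(X)K_{-i}$. Hence
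\begin{equation}\label{eq:payoff}
U_i=\int_0^\infty e^{-rt}\,q(X)\Big[k_i\big(\lambda b(X)W-\pi_s\big)+K_{-i}\,\lambda b(X)L\Big]\dd t .
\end{equation}
I call the expression multiplying $e^{-rt}$ the \emph{flow} of agent $i$.

\section{Cooperative Solution}
\label{sec:coop}

The flows of all agents add up to $Kg(X)$, where
\begin{equation}\label{eq:g}
g(x)=q(x)\big(\lambda b(x)S-\pi_s\big)=\lambda S\,q(x)\big(b(x)-p_{FB}\big)
\end{equation}
is the expected surplus from the $x$-th unit of effort. Let
\[
x^*=\inf\{x\ge0: b(x)\le p_{FB}\}\in[0,\infty],\qquad t_{FB}=x^*/N.
\]
Then
\begin{equation}\label{eq:sign}
g(x)>0\ \text{ for } x<x^*,\qquad g(x)<0\ \text{ for } x>x^*.
\end{equation}
If everyone plays $\sigma^*$, cumulative effort is $X^*(t)=\min\{Nt,x^*\}$. Each agent's flow is $g(Nt)$ before $t_{FB}$ and zero afterward. Writing $g^+=\max\{g,0\}$, each agent thus earns
\[
v=\int_0^\infty e^{-rt}g^+(Nt)\dd t .
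\]
Like $q$, $b$ and $g$, the number $v$ depends on the starting belief.

\begin{theorem}\label{thm:coop}
Every effort path satisfies $\sum_iU_i\le Nv$, with equality if and only if $X=X^*$. The only Markov profile that attains equality from every starting belief is $(\sigma^*,\dots,\sigma^*)$.
\end{theorem}

\begin{proof}
Let $G(x)=\int_0^xg(y)\dd y$. Since $g$ is bounded, $G(X(t))$ is Lipschitz in $t$, and it vanishes at $t=0$. Integration by parts gives
\[
\sum_iU_i=\int_0^\infty e^{-rt}K(t)g(X(t))\dd t=r\int_0^\infty e^{-rt}G(X(t))\dd t .
\]
By \eqref{eq:sign}, the unique maximizer of $G$ on $[0,Nt]$ is $X^*(t)$. Since $X$ and $X^*$ are continuous, the first claim follows.

Under a Markov profile, the belief is continuous and nonincreasing in time and strategies are left-continuous, so $X$ has right derivative $\sum_i\sigma_i(p)$ at $t=0$. If $X=X^*$, this sum is $N$ when $p>p_{FB}$ and $0$ otherwise. Thus $\sigma_i(p)=\sigma^*(p)$ for every $i$.
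\end{proof}

I call $(\sigma^*,\dots,\sigma^*)$ the \emph{efficient profile}.

\section{Noncooperative Game}
\label{sec:noncoop}

\begin{theorem}[Wu]\label{thm:main}
The efficient profile is an MPE if and only if $L=0$, that is, $\frac{\pi_s-\pi_l}{r}=R_l$. When $L=0$ there is no other MPE, symmetric or asymmetric.
\end{theorem}

\subsection{Discussion}

Think of the project as a queue of experiments in which the $x$-th has expected value $g(x)$. When $L=0$, whoever runs an experiment keeps its whole value. An agent working at full capacity runs experiments at unit speed. Her colleagues determine only how far the queue has advanced, and by time $t$ it cannot have advanced beyond $Nt$. Efficient play by the others is therefore the worst case for her.

\subsection{Securing the First-Best Payoff}

\begin{lemma}\label{lem:secure}
If $L=0$, an agent who plays $\sigma^*$ earns at least $v$, whatever the other agents do.
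\end{lemma}

\begin{proof}
Since $L=0$ and $W=S$, her flow is $k_ig(X)$. By \eqref{eq:g}, $\sigma^*$ sets $k_i=1$ when $g(X)>0$ and $k_i=0$ otherwise. The function $g^+=\lambda S\,q\cdot(b-p_{FB})^+$ is nonincreasing, because its factors are nonnegative and nonincreasing. As $X(t)\le Nt$,
\[
U_i=\int_0^\infty e^{-rt}g^+(X(t))\dd t\ \ge\ \int_0^\infty e^{-rt}g^+(Nt)\dd t=v. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Sufficiency.} Let $L=0$, fix any starting belief, and suppose all agents other than $i$ play $\sigma^*$. Whatever $i$ does, each of them earns at least $v$, while the total is at most $Nv$. So $U_i\le v$, which is what $i$ earns by playing $\sigma^*$.

\emph{Uniqueness.} Let $L=0$ and take any MPE. From any starting belief every agent earns at least $v$, since she could switch to $\sigma^*$. The total is therefore $Nv$, and Theorem \ref{thm:coop} shows that the profile is the efficient one.

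\emph{Necessity.} Suppose all agents other than $i$ play $\sigma^*$.

If $L<0$, then $W>S$. Start from $p=p_{FB}$, so that the others never work and $v=0$. Let $i$ use the cutoff strategy with threshold $\pi_s/(\lambda W)<p_{FB}$. By \eqref{eq:payoff}, her flow is positive on an initial interval of time and zero afterward. So $U_i>0=v$.

If $L>0$, then $W<S$, so $\lambda p_{FB}W<\pi_s$. Start from some $p\in(p_{FB},1)$ with $\lambda pW<\pi_s$. The same inequality holds at all lower beliefs, so substituting $S=W+(N-1)L$ in \eqref{eq:g} gives
\begin{equation}\label{eq:h}
g(x)<h(x):=(N-1)\lambda L\,pe^{-\lambda x}.
\end{equation}
Let $i$ never work. At each $t<t_{FB}$ we have $X(t)\le Nt<x^*$, so the others are working and her flow is $h(X(t))\ge h(Nt)>g(Nt)$. From $t_{FB}>0$ on, her flow is nonnegative. So $U_i>v$.
\end{proof}

\paragraph{Remark} Lemma \ref{lem:secure} and the bound $\sum_iU_i\le Nv$ hold path by path. Consider any class of strategies, Markov or not, that contains $\sigma^*$ and in which every profile determines an effort path. If $L=0$, the same argument shows that every Nash equilibrium in that class has $X=X^*$.

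\section{Sharing Contracts}
\label{sec:contracts}

\subsection{Contracting on the Winner or on Effort}

The contracts of \citet{wu} give agent $i$ the lump sum and continuation flow
\[
\Big(\alpha_I z_i+\frac{1-\alpha_I}{N}\Big)R
\qquad\text{and}\qquad
\Big(\alpha_C z_i+\frac{1-\alpha_C}{N}\Big)\Pi .
\]
In a \emph{winner contract}, $z_i$ is the indicator that $i$ wins. In an \emph{effort contract}, $z_i=k_i(\tau)/K(\tau)$. Wu calls $\Gamma=\big(r(1-\alpha_I)R+(1-\alpha_C)\Pi\big)/N$ the guarantee of the contract. The next statement combines Theorems 3 and 4 of that paper.

\begin{corollary}
Under either kind of contract, the efficient profile is an MPE if and only if $\Gamma=\pi_s$, and it is then the only MPE.
\end{corollary}

\begin{proof}
A winner contract gives the game of Section \ref{sec:model} with $L=(\Gamma-\pi_s)/r$, so Theorem \ref{thm:main} applies. As Wu notes, $k_i(\tau)/K(\tau)$ is the probability that $i$ wins given $\tau<\infty$. Payoffs are affine in $z_i$, so the two contracts give the same expected payoffs on every effort path.
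\end{proof}

\subsection{Unobservable Actions}

When effort is hidden, a strategy is a measurable function of time. An agent can no longer track the belief, but she can still secure $v$ by working until the date $t_{FB}$. This yields Wu's Proposition 1; the details are in Appendix \ref{app:proofs}.

\begin{proposition}\label{prop:hidden}
Let effort be unobservable and $p_{FB}<p<1$. The profile in which all agents work fully until $t_{FB}$ and then stop is a Nash equilibrium if and only if $L=0$. It is then the only one, up to null sets of times.
\end{proposition}

\section{Extension: Resource Heterogeneity}
\label{sec:ext}

Return to observable effort. Let agent $i$ have capacity $\mu_i>0$, so that $k_i\in[0,\mu_i]$ and the status quo pays her $\pi_s(\mu_i-k_i)$. Rewards may depend on her identity, and their net values are
\[
W_i=R_{w,i}+\frac{\pi_{w,i}-\mu_i\pi_s}{r},\qquad L_i=R_{l,i}+\frac{\pi_{l,i}-\mu_i\pi_s}{r}.
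\]
The total $S=W_i+\sum_{j\ne i}L_j$ is the same for every winner $i$, and again $p_{FB}=\pi_s/(\lambda S)$ lies in $(0,1)$. When losing is neutral, each agent now secures a share of the surplus proportional to her capacity. This gives Wu's Propositions 2 and 3, as Appendix \ref{app:proofs} shows.

\begin{proposition}\label{prop:hetero}
It is efficient for all agents to work at capacity at beliefs above $p_{FB}$ and not at all otherwise. This profile is an MPE if and only if $L_i=0$ for every $i$, and it is then the only MPE.
\end{proposition}

\section{Conclusion}
\label{sec:conclusion}

Making a breakthrough neutral for the losers lets every researcher secure her first-best payoff on her own. This one property explains why the efficient profile is an equilibrium, why it is the only one, and why neither conclusion depends on observing effort. The argument uses the fact that additional effort by others can only lower the value of a worthwhile experiment. I have not examined models in which that monotonicity fails.

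\appendix

\section{Omitted Proofs}
\label{app:proofs}

\subsection*{Proof of Proposition \ref*{prop:hidden}}

Formula \eqref{eq:payoff} and the first claim of Theorem \ref{thm:coop} concern effort paths, so they do not depend on what agents observe.

Let $L=0$, and let agent $i$ work fully until $t_{FB}$ and then stop. For $t<t_{FB}$ we have $X(t)\le Nt<x^*$, so her flow is $g^+(X(t))\ge g^+(Nt)$. Afterward, both her flow and $g^+(Nt)$ are zero. She thus secures $v$. As in Theorem \ref{thm:main}, a lone deviator earns at most $Nv-(N-1)v=v$, and every equilibrium has total payoff $Nv$. Hence every equilibrium has $X=X^*$, which determines each $k_i$ almost everywhere.

If $L<0$, an agent gains by working past $t_{FB}$ until $b(X)$ reaches $\pi_s/(\lambda W)$, since this adds an interval of positive flow. If $L>0$, choose $t_0\in[0,t_{FB})$ with $\lambda b(Nt_0)W<\pi_s$, so that \eqref{eq:h} holds for $x\ge Nt_0$. Quitting at $t_0$ changes her flow on $(t_0,t_{FB})$ from $g(Nt)$ to $h(X(t))\ge h(Nt)>g(Nt)$, and leaves it unchanged before and after. \hfill\qedsymbol

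\subsection*{Proof of Proposition \ref*{prop:hetero}}

Let $M=\sum_i\mu_i$. Formula \eqref{eq:payoff} holds with $W_i$ and $L_i$, the flows still sum to $Kg(X)$, and $X(t)\le Mt$. The proof of Theorem \ref{thm:coop} shows that the total payoff is at most $Mv_M$, where $v_M=\int_0^\infty e^{-rt}g^+(Mt)\dd t$. It also shows that the stated profile is the only Markov profile attaining this bound from every belief. If all $L_i$ are zero, the proof of Lemma \ref{lem:secure} shows that agent $i$ secures $\mu_iv_M$. These amounts sum to $Mv_M$, so sufficiency and uniqueness follow as before.

Conversely, suppose the profile is an MPE, and let $\Lambda=\sum_jL_j$, so that $W_i=S-\Lambda+L_i$. If $W_i>S$, agent $i$ would gain by working alone from $p_{FB}$. Hence $L_i\le\Lambda$ for every $i$.

Now let $p\downarrow p_{FB}$, so that $x^*\downarrow0$. Whether $i$ conforms or never works, total effort is $x^*$ and research ends by time $x^*/(M-\mu_i)$. During that time $e^{-rt}q\to1$ and $b\to p_{FB}$ uniformly. By never working, she passes $\mu_ix^*/M$ units of effort to the others. By \eqref{eq:payoff}, her gain is
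\[
\frac{\mu_ix^*}{M}\big(\lambda p_{FB}(L_i-W_i)+\pi_s\big)+o(x^*)=\frac{\mu_ix^*}{M}\,\lambda p_{FB}\Lambda+o(x^*).
\]
So $\Lambda\le0$. Summing $L_i\le\Lambda$ gives $\Lambda\le N\Lambda$, and therefore $\Lambda=0$. The $L_i$ are then nonpositive and sum to zero, so all of them vanish. \hfill\qedsymbol

\section{Boundary Parameters}
\label{app:boundary}

\paragraph{Sufficiency and Uniqueness}
These parts of Theorem \ref{thm:main} do not use $N\ge2$, and they use $0<p_{FB}<1$ only through \eqref{eq:sign}. That sign pattern holds for every $p_{FB}\ge0$ and every $p$, except when $p=p_{FB}\in\{0,1\}$. In the exceptional case $g\equiv0$, so when $L=0$ every $U_i$ is zero on every path. Thus $L=0$ always makes the efficient profile an MPE, and every MPE agrees with it at all nonexceptional beliefs. If $p_{FB}=1$, left-continuity forces agreement at belief $1$ as well. If $p_{FB}=0$, effort at belief $0$ is both free and useless, so the action at that one belief is undetermined.

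\paragraph{Necessity}
This part is false outside the maintained assumptions. If $N=1$, the agent is the planner and $L$ plays no role. For $N\ge2$, consider equal sharing, so that $W=L=S/N>0$. If $p_{FB}=0$, then $\pi_s=0$ and each $U_i$ is $1/N$ of the total, so no deviation from the efficient profile pays. If $p_{FB}\ge1$, the efficient profile has no research, and a lone researcher's flow is $q\,k_i(\lambda bS/N-\pi_s)\le0$. In both cases the efficient profile is an MPE although $L\ne0$.

\end{document}
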